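\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}_2^+(\RR)}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title{The full comb of origami curves in $M_3$\\
has four dimensional closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
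\maketitle

\begin{abstract}
\noindent
We determine all origami curves in $M_3$ that meet the curve of the
quaternion origami. The closure of their union is the bielliptic locus,
which has dimension four.\\
We also find the closure of every subfamily. In particular, any infinite
set of teeth of the comb of Herrlich and Schmith\"usen is already dense in
their three dimensional Hurwitz space.
\end{abstract}

An {\it origami} is a translation surface that covers a torus with at most
one branch point. Its affine deformations sweep out an algebraic curve in
moduli space, called an {\it origami curve}. In this paper we take one such
curve and ask which other origami curves it meets, and where they
accumulate.\\[2mm]
Our base curve is the curve $C(W)\subset M_3$ of the quaternion origami $W$.
Herrlich and Schmith\"usen \cite{HS1} attached to each torsion point $P$ of
order at least $3$ on the square torus an origami $D_P$ whose curve meets
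$C(W)$. In \cite{HS2} they named this configuration a comb and proved that
it is dense in a three dimensional Hurwitz space $H$. Later Torres-Teigell
and Zachhuber \cite{TZ} determined the points where McMullen's Prym curves
\cite{Mc} of nonsquare discriminant have an orbifold point of even order;
these points lie on $C(W)$, too. Those Prym curves are not origami curves,
but their analogues of square discriminant will appear below. We know of no
earlier description of the set of all origami curves that meet $C(W)$, or of
its closure.\\[2mm]
Our first result is the complete list of these curves. Every Riemann surface
on $C(W)$ has a distinguished automorphism $c$ of order $4$, and we show that
every origami differential on such a surface is an eigenform of $c$
(Theorem~\ref{classification}). The difficulty lies in the dense set of
points of $C(W)$ where the Jacobian is isogenous to the cube of the square
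torus. There one has infinitely many maps to elliptic curves that do not
come from eigenforms, and each of them has to be excluded. We do this by an
arithmetic argument: an origami of this kind would produce a nonzero
algebraic integer all of whose conjugates have absolute value less
than~$1$.\\[2mm]
Our second result is that the closure of the full comb is exactly the locus
of bielliptic curves, a variety of dimension four (Theorem~\ref{full}). More
precisely, we obtain the closure of an arbitrary set of teeth
(Theorem~\ref{closures}). The image of $H$ turns out to be one of infinitely
many threefolds that occur, and the density theorem \cite[Thm.~1]{HS2} holds
for every infinite set of torsion points $P$ (Corollary~\ref{subcomb}). We
make no claim about Teichm\"uller curves that are not origami curves.\\[2mm]
Section~\ref{wms} reviews the curve $C(W)$ and states the classification.
Section~\ref{val} provides the $p$-adic tools for its proof, which is given
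in Section~\ref{proof}. In Section~\ref{closure} we determine the closures,
using theorems of Eskin--Mirzakhani--Mohammadi and of Filip.

\section{The quaternion origami}\label{wms}

In this section we write down the surfaces on $C(W)$ and their maps to
elliptic curves, and we describe the teeth of the comb.

\subsection{Origami curves}

We regard an origami as a pair $(X,\omega)$, where $\omega\ne0$ is the
pullback of a holomorphic differential under a map $f:X\to A$ to an elliptic
curve with at most one critical value. Its origami curve is the image in
$M_g$ of its $\GL$-orbit. Thus the origami curves through a point $X$ of
$M_g$ are those generated by the origamis of the form $(X,\omega)$.

Suppose that $\omega$ is pulled back by some map $f:X\to A$. Then
$(X,\omega)$ is an origami if and only if the critical values of $f$ differ
by torsion points. Indeed, we may compose $f$ with multiplication by an
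integer, and all possible $f$ arise from the map
$X\to\CC/\{\text{periods of }\omega\}$ by isogenies and translations.

\subsection{The equation of $C(W)$}\label{equation}

Let $F_a(x)=x^4+2ax^2+1$ with $a\neq\pm1$. By \cite[Sect.~3.3]{HS2}, the
points of $C(W)$ are the smooth plane quartics
\[
X_a:\ y^4=F_a(x).
\]
They have the automorphisms
\[
c(x,y)=(x,iy),\qquad \tau=c^2,\qquad \rho(x,y)=(1/x,\,y/x).
\]
The space of holomorphic differentials on $X_a$ is the sum of
\[
\Omega^+=\CC\,\frac{dx}{y^2}\qquad\text{and}\qquad
\Omega^-=\CC\,\frac{x\,dx}{y^3}\oplus\CC\,\frac{dx}{y^3}.
\]
On these subspaces $c^*$ acts by $-1$ and $i$ respectively, so $\tau^*$ acts
by $\pm1$ on $\Omega^\pm$. The form $dx/y^2$ generates $C(W)$. Its zeros are
the four fixed points of $c$.

The quotient by $\tau$ is the map
\[
q:X_a\to E_a,\quad (x,y)\mapsto(x,y^2),\qquad\text{where}\quad
E_a:\ Y^2=F_a(x).
\]
To find the invariants of $E_a$, put $e_1=0$, $e_2=2(a-1)$, $e_3=2(a+1)$ and
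\begin{equation}\label{T}
T=\frac{4(a^2-1)x^2}{F_a},\qquad Z=\frac{8(a^2-1)x(1-x^4)}{Y^3}.
\end{equation}
Then
\begin{equation}\label{Te}
T-e_2=-\frac{2(a-1)(x^2-1)^2}{F_a},\qquad
T-e_3=-\frac{2(a+1)(x^2+1)^2}{F_a}.
\end{equation}
So $(T,Z)$ maps $E_a$ to the curve $B_a:Z^2=4(T-e_1)(T-e_2)(T-e_3)$, and
$dT/Z=dx/Y$. The fibre over the origin consists of the four points with
$Y=0$. With one of them as origin, this map is therefore multiplication by
$2$ followed by an isomorphism. Hence $E_a$ has Legendre parameter
$(a+1)/(a-1)$, and its $j$-invariant and discriminant are
\begin{equation}\label{inv}
j(E_a)=\frac{64(a^2+3)^3}{(a^2-1)^2},\qquad
\Delta\Bigl(E_a,\frac{dx}{Y}\Bigr)=(a^2-1)^2 .
\end{equation}
If $E_a\cong E_{a'}$, a M\"obius transformation takes the roots of $F_a$ to
those of $F_{a'}$. It lifts to an isomorphism $X_a\to X_{a'}$ that commutes
with $c$. We are therefore free to let $(a+1)/(a-1)$ be any of the six
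Legendre parameters of $E_a$.

\subsection{Maps to the square torus}\label{maps}

Let $E=E_0$, with origin $(0,1)$ and differential $\theta=dx/Y$. Its
endomorphism ring is $\ZZ[i]$, where $i$ acts by $(x,Y)\mapsto(ix,Y)$. Choose
$r$ with $r^4=a^2-1$ and define $\kappa_1,\kappa_2:X_a\to E$ by
\[
\kappa_1(x,y)=\Bigl(\frac yr,\ \frac{x^2+a}{r^2}\Bigr),\qquad
\kappa_2=\kappa_1\circ\rho .
\]
Both maps have degree $2$ and satisfy $\kappa_j\circ c=i\kappa_j$. One
computes
\[
\eta_1:=\kappa_1^*\theta=r\,\frac{x\,dx}{y^3},\qquad
\eta_2:=\kappa_2^*\theta=-r\,\frac{dx}{y^3}.
\]
These forms are a basis of $\Omega^-$. Thus $(q,\kappa_1,\kappa_2)$ induces
an isogeny from the Jacobian of $X_a$ to $E_a\times E\times E$, as in
\cite{HS1}. In particular, for every map $g:X_a\to E$ with
$g^*\theta\in\Omega^-$ there are an integer $n>0$ and
$\alpha,\beta\in\ZZ[i]$ such that
\begin{equation}\label{comb}
ng=\alpha\kappa_1+\beta\kappa_2+\text{const}.
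\end{equation}
The algebraic statements of Sections \ref{equation} and \ref{maps} hold over
any algebraically closed field of characteristic $0$.

\subsection{Origami curves crossing $C(W)$}\label{cross}

Up to scalars and the action of $\rho$, the nonzero elements of $\Omega^-$
are the forms
\[
\omega_t=\eta_1+t\eta_2=r\,\frac{(x-t)\,dx}{y^3},\qquad t\in\CC .
\]
Let $z$ be a point of $X_a$ with $x(z)=t$. The divisor of $\omega_t$ is
$z+c(z)+c^2(z)+c^3(z)$. So $\omega_t$ has four simple zeros if $F_a(t)\ne0$,
and one zero of order $4$ otherwise. For $t\in\QQ(i)$ we fix an integer $n>0$
with $nt\in\ZZ[i]$ and put $g_t=n\kappa_1+(nt)\kappa_2$.

\begin{prop}\label{eigen}
$(X_a,\omega_t)$ is an origami if and only if $t\in\QQ(i)$ and $g_t(z)$ is a
torsion point of $E$.
\end{prop}

\begin{proof}
If $\omega_t$ is pulled back from an elliptic curve, this curve is a quotient
of the anti-invariant part of the Jacobian and hence isogenous to $E$. Then
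(\ref{comb}) gives $t\in\QQ(i)$. For such $t$ we have
$g_t^*\theta=n\omega_t$, and the critical values of $g_t$ are the points
$i^kg_t(z)$. They differ by torsion points exactly if $g_t(z)$ is torsion.
\end{proof}

\begin{defn}
Let $\cT$ be the set of pairs $(a,t)$ that satisfy the condition of
Proposition~\ref{eigen}. For $(a,t)\in\cT$ let $C_{a,t}\subset M_3$ be the
origami curve of $(X_a,\omega_t)$.
\end{defn}

\noindent{\bf Remark.}
{\bf 1.} The curves $C(D_P)$ of \cite{HS1,HS2} are the curves $C_{a,0}$. In a
suitable model $X_a$, the involution used there is $(x,y)\mapsto(-x,y)$. Its
quotient map is $\kappa_1$, and $P$ is a critical value of $\kappa_1$.\\
{\bf 2.} If $t\in\QQ(i)-\{0,\pm1,\pm i\}$ and $a=-(t^4+1)/(2t^2)$, then $z$
is fixed by $c$, so $(a,t)\in\cT$. These are the square discriminant
analogues of the surfaces studied in~\cite{TZ}.

\begin{thm}\label{classification}
If $(X_a,\omega)$ is an origami, then $\omega\in\Omega^+$ or
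$\omega\in\Omega^-$. Consequently the origami curves that meet $C(W)$ are
precisely $C(W)$ itself and the curves $C_{a,t}$ with $(a,t)\in\cT$.
\end{thm}

The proof occupies the next two sections.

\section{Valuations on the curves $X_a$}\label{val}

In this section we work over $K=\CC_p$, with valuation $v$ normalized by
$v(p)=1$. Our aim is to locate, for $p=2$ and $E_a$ isogenous to $E$, the
components of positive genus in the reduction of $X_a$.

\subsection{Gauss valuations}\label{gauss}

For a smooth projective curve $X$ over $K$, let $\cV(X)$ be the set of
extensions $w$ of $v$ to $K(X)$ whose residue field $k_w$ is transcendental
over $\overline\FF_p$. Such a $w$ has value group $\QQ$, and $k_w$ is a
function field in one variable. We denote its genus by $g(w)$. We need the
genus inequality \cite{GMP} and the stability theorem \cite{Ku} in the
following form.

\begin{thmA}
{\bf a)} $\sum_{w\in\cV(X)}g(w)$ is at most the genus of $X$.\\
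{\bf b)} Let $f:X\to X'$ be nonconstant and $\xi\in\cV(X')$. For each
extension $w$ of $\xi$ to $K(X)$ put $d_w(f)=[k_w:k_\xi]$. Then
\[
\sum_w d_w(f)=\deg f\qquad\text{and}\qquad
\xi(\Nm_f u)=\sum_w d_w(f)\,w(u)\quad\text{for }u\in K(X)^\times,
\]
where $\Nm_f$ is the norm from $K(X)$ to $K(X')$.
\end{thmA}

Let $A$ be an elliptic curve with good reduction $\bar A$. The generic point
of $\bar A$ defines the {\it Gauss valuation} $\xi_A\in\cV(A)$. By a) it is
the only element of positive genus. It is therefore invariant under all
automorphisms of the curve $A$, including translations. For the same reason
it is the only extension of $\xi_{A'}$ under an isogeny $A\to A'$.

For a nonconstant map $f:X\to A$ let $S(f)$ be the set of extensions of
$\xi_A$ to $K(X)$. It is nonempty and its elements have positive genus. We
may view $f$ as a point of $A(K(X))$ and reduce it at any $w\in\cV(X)$ to a
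point $\bar f\in\bar A(k_w)$. Reduction is compatible with sums and with
endomorphisms of $A$. We have $w\in S(f)$ if and only if $\bar f$ is
nonconstant, and then $d_w(f)=\deg\bar f$.

\subsection{Curves isogenous to $E$}\label{isog}

From now on in this section, $p=2$. Let $A$ be an elliptic curve with good
reduction. A differential $\theta_A$ with $\Delta(A,\theta_A)=1$ is unique up
to a root of unity and generates the invariant differentials of the smooth
model. For an isogeny $\phi:A\to A'$ write
$\phi^*\theta_{A'}=\gamma\theta_A$ and put $m(\phi)=v(\gamma)\ge0$. This
number is additive under composition, and $m(\phi)+m(\hat\phi)=v(\deg\phi)$
for the dual isogeny $\hat\phi$. In particular $m(\phi)=0$ if $\deg\phi$ is
odd.

Write $A$ as $y^2=(x-e_1)(x-e_2)(x-e_3)$, with the roots numbered so that
\begin{equation}\label{number}
v(e_1-e_2)=v(e_1-e_3)\le v(e_2-e_3),
\end{equation}
and define
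\[
\eps(A)=\tfrac1{12}\bigl(4+v(e_1-e_2)-v(e_2-e_3)\bigr)\ \le\ \tfrac13 .
\]
For the isogeny of degree $2$ with kernel generated by $(e_1,0)$, the usual
formula for the quotient curve gives
\[
\gamma^{12}=\frac{16\,(e_2-e_3)^2}{(e_2-e_1)(e_3-e_1)},
\]
and similarly for the other two kernels. The values of $m$ on the three
isogenies of degree $2$ starting from $A$ are thus
\begin{equation}\label{three}
1-2\eps(A),\qquad \eps(A),\qquad \eps(A).
\end{equation}
The next lemma belongs to the theory of quasi-canonical liftings \cite{Gr}.
We give a direct proof.

\begin{lemma}\label{eps}
If $A$ is isogenous to $E$, then $\eps(A)=2^{-n-2}$ for some integer
$n\ge0$. Moreover $m(\phi)\in2\eps(A)\ZZ$ for every isogeny $\phi:A\to E$.
\end{lemma}

\begin{proof}
Let $\psi:E\to A$ be an isogeny of minimal degree. Its kernel does not
contain $\ker(1+i)$, so the $2$-part of the kernel is cyclic, say of order
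$2^n$. Hence $\psi=\psi'\circ\phi_n\circ\dots\circ\phi_1$, where $\psi'$ has
odd degree and $\phi_j:A_{j-1}\to A_j$ has degree $2$. Here $A_0=E$,
$\ker\phi_1\ne\ker(1+i)$ and $\ker\phi_{j+1}\ne\ker\hat\phi_j$.

For $E$ we can take the roots $0,-2,2$, so $\eps(E)=\frac14$. The first value
in (\ref{three}) belongs to $1+i$, and thus $m(\phi_1)=\eps(A_0)$. Suppose
that $m(\phi_j)=\eps(A_{j-1})$. Then $m(\hat\phi_j)=1-\eps(A_{j-1})>\frac13$
must be the first value in (\ref{three}) for $A_j$. It follows that
$\eps(A_j)=\frac12\eps(A_{j-1})$ and $m(\phi_{j+1})=\eps(A_j)$. By induction,
$\eps(A_n)=2^{-n-2}$ and $m(\psi)\in2^{-n-1}\ZZ$.

The isogeny $\psi'$ matches the subgroups of order $2$ of $A_n$ with those of
$A$, and induces isogenies of odd degree between the quotients. So the lists
(\ref{three}) agree for $A_n$ and $A$, and $\eps(A)=\eps(A_n)$. Finally
$\phi\circ\psi\in\ZZ[i]$ gives $m(\phi)+m(\psi)\in\frac12\ZZ$.
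\end{proof}

\subsection{The reduction of $X_a$ at $2$}\label{red}

Assume that $E_a$ is isogenous to $E$, and put $\eps=\eps(E_a)$. By
Lemma~\ref{eps} we have $0<\eps\le\frac14$. Using the freedom noted in
Section~\ref{equation}, we choose $a$ so that the roots $0$, $2(a-1)$,
$2(a+1)$ of $B_a$ satisfy (\ref{number}). This means that
\begin{equation}\label{s}
v(a-1)=v(a+1)=-s,\qquad\text{where}\quad s=3-12\eps\ge0 .
\end{equation}
In particular $v(r)=-s/2$ and $v(a)\ge-s$. The value $a=0$ is allowed, with
$s=0$.

\begin{lemma}\label{values}
The Gauss valuation $\xi$ of $E_a$ satisfies
\[
\xi(x)=0,\qquad \xi(x-1)=\tfrac32\eps,\qquad \xi(F_a)=1-s .
\]
\end{lemma}

\begin{proof}
The restriction of $\xi$ to $K(B_a)$ is the Gauss valuation of $B_a$. Let
$\{j,k,l\}=\{1,2,3\}$. Translation by $(e_j,0)$ transforms $T-e_j$ into
$(e_j-e_k)(e_j-e_l)/(T-e_j)$. Therefore
$2\xi(T-e_j)=v(e_j-e_k)+v(e_j-e_l)$, which gives
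\[
\xi(T)=1-s,\qquad \xi(T-e_2)=\tfrac12(3-s)=6\eps .
\]
By (\ref{T}) and (\ref{Te}) we have $(x-1/x)^2=-2(a+1)(T-e_2)/T$. Thus
$\xi(x-1/x)=3\eps>0$. This forces $\xi(x)=0$ and
$\xi(x-1)+\xi(x+1)=3\eps<1$. Both summands are nonnegative, hence smaller
than $v(2)$, and so they are equal. The value of $\xi(F_a)$ now follows
from~(\ref{T}).
\end{proof}

\begin{prop}\label{threeval}
$\cV(X_a)$ has exactly three elements $w_0,w_1,w_2$ of positive genus. Each
of them is fixed by $c$, and
\[
S(q)=\{w_0\},\qquad S(\kappa_1)=\{w_1\},\qquad S(\kappa_2)=\{w_2\}.
\]
\end{prop}

\begin{proof}
For $a=0$, Lemma~\ref{values} gives $\xi_E(x)=0$ and $\xi_E(Y)=\frac12$.
Together with the lemma for $E_a$ and the formulas for our three maps, this
yields
\[
\begin{array}{lll}
w(F_a)=1-s,& w(F_a/x^4)=1-s&\text{for }w\in S(q),\\[1mm]
w(F_a)=-2s,& w(x^2+a)=\frac12-s&\text{for }w\in S(\kappa_1),\\[1mm]
w(F_a/x^4)=-2s,\quad& w(x^{-2}+a)=\frac12-s\quad&\text{for }w\in S(\kappa_2).
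\end{array}
\]
Since $s\ge0$, the set $S(q)$ is disjoint from the other two. If $w$ belonged
to both $S(\kappa_1)$ and $S(\kappa_2)$, the identity
\[
a^2-1=a(x^2+a)+a(x^{-2}+a)-(x^2+a)(x^{-2}+a)
\]
would give $v(a^2-1)\ge\frac12-2s$, contrary to (\ref{s}). So we have three
disjoint nonempty sets of valuations of positive genus. By Theorem~A\,a) each
has one element and there are no further valuations of positive genus. Each
set is preserved by $c$, because $c$ descends under $q$, $\kappa_1$ and
$\kappa_2$ to an automorphism of the target.
\end{proof}

\section{Origami differentials are eigenforms}\label{proof}

In this section we prove Theorem~\ref{classification}. We assume that
$(X_a,\omega)$ is an origami with $\omega=\omega_++\omega_-$, where
$\omega_\pm\in\Omega^\pm$ are both nonzero, and derive a contradiction.

\subsection{A constant norm}

Let $f_0:X_a\to A$ be a covering with one critical value that defines the
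origami. The induced homomorphism on the Jacobian is nonzero on the invariant
and on the anti-invariant part. Hence $A$, $E_a$ and $E$ are all isogenous.
After composing with an isogeny and a translation, we may assume that $A=E$
and that $f_0(b)=0$ for a fixed point $b$ of $c$. Put
\[
f_\pm=2(f_0\pm f_0\circ\tau),\qquad f=f_++f_-=4f_0 .
\]
We rescale $\omega$ so that $\omega=f^*\theta$. Then
$\omega_\pm=f_\pm^*\theta$. Let $d$ and $d_\pm$ be the degrees of $f$ and
$f_\pm$. They are positive and proportional to the areas of $\omega$ and
$\omega_\pm$. Since $\Omega^+$ is orthogonal to $\Omega^-$, we have
$d=d_++d_-$.

For each fixed point $b'$ of $c$ the divisor $4b'$ is canonical, see
Section~\ref{cross}. By Abel's theorem, the values of $f_0$ on any canonical
divisor add up to $4f_0(b)=0$. We apply this to $4b'$ and to the divisor of
$\omega$, on which $f_0$ is constant. It follows that $f$ maps all zeros of
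$\omega_+$ and of $\omega$ to the origin. Now let
\[
h=\frac{\omega_-}{\omega_+}\qquad\text{and}\qquad \nu=\Nm_f(1+h).
\]
As $1+h=\omega/\omega_+$, the divisor of the function $\nu$ on $E$ is zero.
So $\nu$ is a nonzero constant.

Since $E_a$ is isogenous to $E$, the number $a$ is algebraic. The map $f_0$
comes from a homomorphism of abelian varieties over $\overline\QQ$, so it is
defined over $\overline\QQ$ as well. Thus $\nu\in\overline\QQ^\times$, and
any embedding of $\overline\QQ$ into $\CC$ or $\CC_p$ carries
$(X_a,f_+,f_-,\nu)$ to data of the same kind with the same degrees.

\subsection{The size of the norm}

\begin{prop}\label{size}
{\bf a)} Under every embedding into $\CC$ we have $|\nu|^{-2}\le\exp(-d_-)$.\\
{\bf b)} Under every embedding into $\CC_p$, $p$ odd, we have $v(\nu)\le0$.\\
{\bf c)} Under every embedding into $\CC_2$ we have $v(\nu)\le d_-/2$.
\end{prop}

\begin{proof}
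a) For $Q\in E-\{0\}$, the inequality between the geometric and the
arithmetic mean gives
\[
|\nu|^{-2/d}\le\frac1d\sum_{f(z)=Q}\Bigl|\frac{\omega_+}{\omega}(z)\Bigr|^2 .
\]
We integrate this against $|\theta|^2$. The integral of the sum is
$\int_{X_a}|\omega_+|^2=d_+\int_E|\theta|^2$. Hence
\[
|\nu|^{-2}\le(d_+/d)^d=(1-d_-/d)^d\le\exp(-d_-).
\]

For b) and c) we first note that $c^*h=-ih$ and $i(1+h)+(1-ih)=1+i$. So if
$w\in\cV(X_a)$ is fixed by $c$, then $w(1+h)=w(1-ih)$ and consequently
\begin{equation}\label{fixed}
w(1+h)\le v(1+i).
\end{equation}

b) The curve $E_a$ has good reduction, so $v(j(E_a))\ge0$. By (\ref{inv})
this implies $v(a)\ge0$ and $v(a^2-1)=0$. Then the plane quartic $X_a$ has
smooth reduction, which provides a valuation $w$ of genus $3$. By
Theorem~A\,a) it is the only one of positive genus. Hence $w$ is fixed by $c$
and $S(f)=\{w\}$. The claim follows from (\ref{fixed}) and Theorem~A\,b).

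c) We choose the model $X_a$ as in Section~\ref{red}. The main point is that
\begin{equation}\label{nonunit}
w_0(h)\neq0 .
\end{equation}
The map $f_+$ is invariant under $\tau$, so $f_+=\phi\circ q$ for an isogeny
$\phi:E_a\to E$, with $q(b)$ as origin of $E_a$. From (\ref{inv}),
Lemma~\ref{eps} and (\ref{comb}) we obtain
\[
\omega_+=\gamma\,(a^2-1)^{1/6}\,\frac{dx}{y^2},\qquad
\omega_-=r\,\frac{(\alpha x-\beta)\,dx}{y^3},
\]
with $v(\gamma)\in2\eps\ZZ$ and $\alpha,\beta\in\QQ(i)$ not both zero. By
(\ref{s}) and Lemma~\ref{values},
\begin{align*}
w_0(h)&=w_0(\alpha x-\beta)-v(\gamma)-\frac s2+\frac s3-\frac{1-s}4\\
&=w_0(\alpha x-\beta)-v(\gamma)-\eps .
\end{align*}
If $v(\alpha)\ne v(\beta)$, then
$w_0(\alpha x-\beta)=\min(v(\alpha),v(\beta))\in\frac12\ZZ$. Otherwise
$\beta/\alpha$ is a unit of $\ZZ_2[i]$. This ring has residue field $\FF_2$,
so
\[
v(\beta/\alpha-1)\ge\tfrac12>\tfrac32\eps=w_0(x-1),
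\]
and $w_0(\alpha x-\beta)=v(\alpha)+\frac32\eps$. By Lemma~\ref{eps} we have
$\frac12\ZZ\subseteq2\eps\ZZ$. Thus $w_0(h)$ is congruent to $-\eps$ or to
$\frac12\eps$ modulo $2\eps\ZZ$. This proves (\ref{nonunit}), and it follows
that $w_0(1+h)\le0$.

By Proposition~\ref{threeval}, the maps $\kappa_1$ and $\kappa_2$ have
constant reduction at $w_0$. By (\ref{comb}) the same holds for a positive
multiple of $f_-$, hence for $f_-$. So the reductions of $f$ and $f_+$ at
$w_0$ differ by a translation. Since $S(f_+)=S(q)=\{w_0\}$, we get
$w_0\in S(f)$ and
\[
d_{w_0}(f)=d_{w_0}(f_+)=d_+ .
\]
The other elements of $S(f)$ are among $w_1,w_2$, and their degrees $d_w(f)$
add up to $d-d_+=d_-$. For them (\ref{fixed}) gives $w(1+h)\le\frac12$. Now
Theorem~A\,b) yields $v(\nu)\le d_-/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
By parts b) and c) of Proposition~\ref{size}, the nonzero number
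$2^{d_-}\nu^{-2}$ is an algebraic integer. By part a) all its conjugates have
absolute value at most $2^{d_-}\exp(-d_-)<1$. This is impossible, so
$\omega_+=0$ or $\omega_-=0$. The second assertion follows from
Proposition~\ref{eigen}.
\end{proof}

\section{The closure of the comb}\label{closure}

In this section we return to the complex numbers and determine where the
curves $C_{a,t}$ accumulate. Closures are taken in the complex topology
unless we say otherwise.

\subsection{Invariant subvarieties}\label{invariant}

Near a point $(X,\omega)$, a stratum of holomorphic differentials has period
coordinates in $H^1(X,D;\CC)$, where $D$ is the set of zeros of $\omega$. We
use the following combination of \cite[Thm.~2.2]{EMM} and
\cite[Thm.~1.1]{Fi}.

\begin{thmB}
A closed $\GL$-invariant subset of a stratum is a finite union of irreducible
closed invariant algebraic subvarieties. In period coordinates, each of them
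is locally a finite union of complex linear subspaces defined over $\RR$.
\end{thmB}

Let $\cB\subset M_3$ be the {\it bielliptic locus}, that is, the set of
surfaces $X$ having an involution with quotient of genus $1$. Such a double
covering is given by a curve of genus $1$, a line bundle $\mathcal L$ of
degree $2$, which is unique up to translation, and a reduced divisor in the
three dimensional linear system $|\mathcal L^2|$. So $\cB$ is an irreducible
closed subvariety of dimension $4$.

The anti-invariant differentials form a vector bundle of rank $2$ over this
family of coverings. Those with simple zeros therefore make up an irreducible
closed subvariety $\cP$ of dimension $6$ in the stratum $\cH(1,1,1,1)$, and
the image of $\cP$ is dense in $\cB$. An involution that maps $\omega$ to
$-\omega$ is affine with derivative $-I$, so it stays holomorphic along the
$\GL$-orbit. Hence $\cP$ is invariant, and
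\begin{equation}\label{inB}
C_{a,t}\subset\cB\qquad\text{for all }(a,t)\in\cT .
\end{equation}

We divide the pairs $(a,t)$ with $a\ne\pm1$ into the sets
\[
R=\{F_a(t)\ne0\}\qquad\text{and}\qquad R_*=\{F_a(t)=0\}.
\]
The second one is an irreducible curve with parameter $t$. The map
$(a,t)\mapsto(X_a,\omega_t/r)$ is a morphism from $R$ to $\cH(1,1,1,1)$, and
from $R_*$ to $\cH(4)$. For a subset $\Sigma$ of $R$ or of $R_*$, let
$\cM(\Sigma)$ be the smallest closed invariant subset of the stratum that
contains the image of $\Sigma$. By Theorem~B, $\cM(\Sigma)$ depends only on
the Zariski closure of $\Sigma$, and it is irreducible if this Zariski
closure is.

\subsection{The periods of $\omega_t$}

Let $V$ be the $i$-eigenspace of $c^*$ in $H^1(X_a,D;\CC)$, where $D$ is the
zero set of $\omega_t$. A class in $V$ is determined by its image in absolute
cohomology, which is a linear combination of $[\eta_1]$ and $[\eta_2]$, and
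by its value on a path from $z$ to $c(z)$. The space $V$ has dimension $3$
over $R$ and dimension $2$ over $R_*$.

The absolute classes $[\eta_j]$ are locally constant in $a$, because they are
pulled back from the fixed curve $E$. Choose, locally on $R$, a path from a
fixed point $b$ of $c$ to $z$, and put $u_j=\int_b^z\eta_j$. This path and
its image under $c$ combine to a path from $z$ to $c(z)$, on which $\omega_t$
has the integral $(i-1)(u_1+tu_2)$. In suitable flat linear coordinates on
$V$, the period vector of $\omega_t$ is thus
\begin{equation}\label{periods}
(1,\ t,\ u_1+tu_2)\ \text{ on }R,\qquad\qquad (1,\ t)\ \text{ on }R_* .
\end{equation}

\begin{lemma}\label{indep}
{\bf a)} For fixed $t$, the function $u_1+tu_2$ of $a$ is nowhere locally
constant. If $t\in\QQ(i)$, the set of $a$ with $(a,t)\in\cT\cap R$ is dense
in $\CC$.\\
{\bf b)} Let $L\subset R$ be an irreducible algebraic curve on which $t$ is
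not constant. Then the functions $1$, $t$ and $u_1+tu_2$ are linearly
independent on every germ of $L$.
\end{lemma}

\begin{proof}
a) Otherwise the period coordinates of $(X_a,\omega_t)$ would be locally
constant, whereas $X_a$ moves in $M_3$. So the function is open. For
$t\in\QQ(i)$, the number $n(u_1+tu_2)$ is an elliptic logarithm of
$g_t(z)-g_t(b)$, and $g_t(b)$ is a torsion point since it is fixed by $i$.
The second claim thus follows from the density of the torsion points in $E$.

b) A linear relation would have the form $u_1+tu_2=\alpha+\beta t$ with
$\alpha,\beta\in\CC$. Let $\tilde L$ be a smooth projective model of a finite
covering of $L$ on which $r$ and $y(z)$ are rational functions. Then
$\kappa_j(z)$ defines a morphism $\tilde L\to E$. As $\kappa_j(b)=(0,\pm1)$
is locally constant, $du_j$ is the pullback of $\theta$ under this morphism.
In particular it is a holomorphic differential on $\tilde L$. Differentiating
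the relation gives
\[
u_2=\beta-\frac{du_1+t\,du_2}{dt}.
\]
Hence $u_2$, and then also $u_1=\alpha+\beta t-tu_2$, is a rational function
on $\tilde L$ with holomorphic differential. Both are therefore constant, and
so are $\kappa_1(z)$ and $\kappa_2(z)$. The first coordinates of these points
are $y(z)/r\neq0$ and $y(z)/(tr)$. Thus $t$ is constant, a contradiction.
\end{proof}

\subsection{Subfamilies of the comb}

\begin{thm}\label{closures}
Let $\Sigma\subset\cT$ be infinite, and let $C(\Sigma)$ be the closure in
$M_3$ of the union of the curves $C_{a,t}$ with $(a,t)\in\Sigma$.\\[1mm]
{\bf a)} If $\Sigma\subset R$ and $t$ is constant on $\Sigma$, then
$C(\Sigma)$ is an irreducible three dimensional variety $H_t$ that depends
only on $t$.\\[1mm]
{\bf b)} If $\Sigma\subset R_*$, then $C(\Sigma)$ is an irreducible three
dimensional variety $H_*$ that does not depend on $\Sigma$.\\[1mm]
{\bf c)} If $t$ takes infinitely many values on $\Sigma\cap R$, then
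$C(\Sigma)=\cB$.
\end{thm}

A subset of $\cT$ not covered by c) is the union of a finite set and finitely
many sets as in a) and b). So the theorem determines the closure of every
set of teeth.

In the proof we pass from an eigenspace to its complex conjugate. This step
was used for cyclic coverings by Mirzakhani and Wright \cite{MW}; for the
linear structure of loci of eigenforms see also \cite{Mo}.

\begin{proof}
If $\Sigma$ lies in $R$ or in $R_*$, then $C(\Sigma)$ is the closure of the
image of $\cM(\Sigma)$ in $M_3$, and hence an algebraic variety.

Let $L$ be an irreducible algebraic curve in $R$, or $L=R_*$. Let
$U\subseteq V$ be the span of the period vectors (\ref{periods}) along a
smooth germ of $L$. One of the linear subspaces that locally make up $\cM(L)$
contains the image of this germ, and hence $U$. Being defined over $\RR$, it
also contains $\overline U$. The latter lies in the $(-i)$-eigenspace of
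$c^*$, so $U\cap\overline U=0$ and
\begin{equation}\label{dim}
\dim\cM(L)\ge2\dim U .
\end{equation}

a) The Zariski closure of $\Sigma$ is the line $L\subset R$ with the given
value of $t$. So $\cM(\Sigma)=\cM(L)$ is irreducible and depends only on $t$.
By Lemma~\ref{indep}\,a) and (\ref{dim}) its dimension is at least $4$.

Let $\cK\subset\cH(1,1,1,1)$ be the set of translation coverings of degree
$\deg g_t$ of a torus $\CC/\Lambda$ whose critical values lie in a set
$\{\pm P,\pm Q\}$. This set is invariant and contains the image of $L$. It is
also closed: along a convergent sequence, the lattices $\Lambda$ contain the
periods and their covolumes have a positive limit, so a subsequence of the
coverings converges. Thus $\cM(L)\subseteq\cK$. The data $(\Lambda,P,Q)$
leave only finitely many coverings, so $\dim\cK\le4$ and $\dim\cM(L)=4$.
A Jacobian has only countably many elliptic quotients. Hence the nonempty
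fibres of $\cM(L)\to M_3$ are countable unions of sets $\CC^\times\omega$,
and the image has dimension $3$.

b) Here $\cM(\Sigma)=\cM(R_*)$, which is irreducible and has dimension at
least $4$ by (\ref{periods}) and (\ref{dim}). All its elements are
anti-invariant under an involution with quotient of genus $1$. The
anti-invariant part of $H^1(X,\CC)$ has dimension $4$, so
$\dim\cM(R_*)=4$. The zero of a form in $\cH(4)$ is a Weierstrass point.
Therefore the nonempty fibres of $\cM(R_*)\to M_3$ have dimension $1$, and
the image has dimension $3$.

c) The Zariski closure of $\Sigma\cap R$ in $R$ contains an irreducible curve
$L$ on which $t$ is not constant. By Lemma~\ref{indep}\,b) we have
$\dim U=3$, so $\dim\cM(L)\ge6$. On the other hand
$\cM(L)\subseteq\cM(\Sigma\cap R)\subseteq\cP$, and $\cP$ is irreducible of
dimension $6$. Hence $\cM(\Sigma\cap R)=\cP$ and $C(\Sigma)\supseteq\cB$. The
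opposite inclusion is (\ref{inB}).
\end{proof}

Part a) sharpens the density theorem of \cite{HS2}. The Hurwitz space $H$
defined there consists of pairs $(X,\sigma)$, where $\sigma$ is an involution
with quotient of genus $1$ and symmetric critical values. It is irreducible
of dimension $3$, see \cite[Sect.~4.4, 4.5]{HS2}, and $C_P$ denotes the
preimage of $C(D_P)$ in $H$.

\begin{cor}\label{subcomb}
If $P$ runs through any infinite set of torsion points of order at least $3$,
the union of the curves $C_P$ is dense in $H$. In particular, $H_0$ is the
closure of the image of $H$ in $M_3$.
\end{cor}

\begin{proof}
Each value of $a$ accounts for only finitely many points $P$, so we obtain an
infinite set $\Sigma\subset\cT$ of pairs $(a,0)$. Sending $(X,\sigma)$ to $X$
with its line of $\sigma$-invariant differentials defines an injective
morphism $H\to\cH(1,1,1,1)/\CC^\times$. Its image contains the orbits of the
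origamis $(X_a,\omega_0)$, $(a,0)\in\Sigma$, and their preimages lie in the
given curves $C_P$. By the proof of Theorem~\ref{closures}\,a), the closure
$\cM(\Sigma)/\CC^\times$ of these orbits has dimension $3$. It therefore
equals the closure of the image of $H$. The morphism from $H$ to this variety
is injective and dominant, hence birational, and the claim follows.
\end{proof}

\subsection{The full comb}

\begin{thm}\label{full}
The closure in $M_3$ of the union of all origami curves that meet $C(W)$ is
the four dimensional bielliptic locus $\cB$. This holds for the complex and
for the Zariski topology.
\end{thm}

\begin{proof}
The curve $C(W)$ lies in $\cB$. By Theorem~\ref{classification} and
(\ref{inB}), so does every origami curve that meets it. By
Lemma~\ref{indep}\,a), every $t\in\QQ(i)$ occurs in $\cT\cap R$. So
Theorem~\ref{closures}\,c) applies to $\Sigma=\cT$ and shows that the union
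is dense in $\cB$.
\end{proof}

\noindent{\bf Remark.}
The same argument shows that the union of the threefolds $H_t$,
$t\in\QQ(i)$, is dense in $\cB$. Infinitely many of them are therefore
distinct.

\end{document}
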